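\documentclass[12pt]{article}

\usepackage{amssymb, amsthm, amsfonts, amsmath, mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title{On the exactness of compact quantum groups with commutative or weakly amenable fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\G$ be a compact quantum group, not necessarily of Kac type. We prove that its reduced C$^*$-algebra is exact whenever the fusion rules of $\G$ are commutative. The same holds when the fusion algebra is countable and weakly amenable in the sense of Hiai and Izumi. More concretely, we construct unital completely positive maps of finite rank which approximate a multiple of the regular representation, with an error that can be read off from the fusion rules.
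\end{abstract}

\noindent \emph{Keywords}: compact quantum group; exact C$^*$-algebra; fusion algebra; linking quantum groupoid; Poisson boundary\\

\noindent AMS 2020 \emph{Mathematics subject classification}: 46L67; 46L05; 18M40

\section*{Introduction}

\noindent By the Kesten type criterion of \cite{Ban}, the coamenability of a compact quantum group $\G$ is decided by its fusion rules and the dimensions of its representations. This paper is concerned with the problem of deducing \emph{exactness} of the reduced C$^*$-algebra $C_r(\G)$ from data of this kind. The basic case is the following one: is $C_r(\G)$ exact as soon as $U\otimes V\cong V\otimes U$ for all representations $U$ and $V$? This includes every quantum group with the fusion rules of an ordinary compact group. Nuclearity cannot be expected here, as the quantum groups $O_N^+$ with $N\geq 3$ show.\\

\noindent The closest earlier result is due to Vaes and Vergnioux \cite{VV}. They proved that exactness is preserved under monoidal equivalence in the sense of \cite{BDV}, so that $C_r(\G)$ is exact if $\G$ is monoidally equivalent to a coamenable quantum group. To use this, one has to identify the representation category of $\G$, and then find a fibre functor of the smallest conceivable dimension on it. Such a functor need not exist, even for commutative fusion rules (Proposition \ref{PropEx}).\\

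\noindent We answer the above question affirmatively. In fact, we only need the fusion algebra to carry an invariant mean for the quantum dimension, which is the \emph{weak amenability} of Hiai and Izumi \cite{HI}. (This notion is unrelated to the one of Cowling and Haagerup.) The condition is sufficient but not necessary, and we do not decide whether exactness is an invariant of the fusion algebra in general. A classical counterpart of our result is Monod's theorem that the ambient group of a Gelfand pair has a cocompact amenable subgroup \cite{Mon}.\\

\noindent The main tool is a theorem of Neshveyev and Yamashita \cite{NY1}, which provides a tensor functor $\Pi$ of minimal dimension, with values in an abstract C$^*$-tensor category. There is in general no quantum group behind $\Pi$, but one can still link $\Pi$ to the fibre functor of $\G$, as one does for two fibre functors in the theory of Hopf--Galois systems and linking quantum groupoids (\cite{Bic},\cite{BDV},\cite{DeC}). Passing from $\G$ to $\Pi$ and back gives a multiple of the regular representation. Our approximating maps arise by inserting an almost invariant vector halfway.\\

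\noindent The paper is organized as follows.\\

\noindent In \emph{the first section} we collect what we need on tensor categories and fusion algebras. In \emph{the second section} we introduce links between tensor functors, and study the representations of $C_r(\G)$ which they produce. In \emph{the third section} we find almost invariant vectors in the regular link from $\Pi$ to itself. In \emph{the fourth section} we prove the exactness theorem, and compare it with the criterion of \cite{VV}.\\

\noindent \qquad \emph{Conventions and notation}\\

\noindent We write $\Pol(\G)$ for the Hopf $^*$-algebra of $\G$, $h$ for its Haar state, and $\Lambda:\Pol(\G)\rightarrow L^2(\G)$ for the GNS map. Then $C_r(\G)$ is the norm closure of $\Pol(\G)$ in $B(L^2(\G))$. Representations of $\G$ are finite-dimensional and unitary. For such a representation $U\in B(H_U)\otimes \Pol(\G)$, we write $u_{ij}$ for its coefficients in an orthonormal basis $(e_i)$ of $H_U$. The representation $U\otimes V$ has coefficients $u_{ij}v_{kl}$.\\

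\noindent Tensor products of C$^*$-algebras are minimal, and `u.c.p.' stands for unital completely positive. Identity maps are written $\iota$, and identity morphisms $1$.\\

\noindent Our C$^*$-tensor categories are strict and rigid, have a simple unit $\un$, and are closed under finite direct sums and subobjects. The unitaries $P(U)\otimes P(V)\cong P(U\otimes V)$ which come with a unitary tensor functor $P$ are suppressed. We refer to \cite{NT} for all standard facts.

\section{Tensor categories and fusion algebras}

\subsection{Standard solutions and traces}

\noindent Let $\cP$ be a C$^*$-tensor category. Each object $X$ has a conjugate $\bar{X}$, with a standard solution
\[R_X:\un\rightarrow \bar{X}\otimes X,\qquad \bar{R}_X:\un\rightarrow X\otimes \bar{X}\]
of the conjugate equations. Any other solution for the pair $(X,\bar X)$ is of the form $((1\otimes (b^*)^{-1})R_X,(b\otimes 1)\bar{R}_X)$ with $b\in\cP(X,X)$ invertible, and it is standard precisely when $b$ is unitary. The formula
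\[\Tr_X(T)=R_X^*(1\otimes T)R_X=\bar{R}_X^*(T\otimes 1)\bar{R}_X\]
defines a faithful positive functional on the finite-dimensional C$^*$-algebra $\cP(X,X)$, and $\Tr_X(ST)=\Tr_Y(TS)$ for $T\in \cP(X,Y)$ and $S\in\cP(Y,X)$. The dimension of $X$ is $d_{\cP}(X)=\Tr_X(1)$. Non-zero objects have dimension at least $1$, so non-zero projections have trace at least $1$. Consequently
\begin{equation}\label{EqNorm}
\|T\|\leq \Tr_X(T)\qquad \textrm{for all positive }T\in \cP(X,X).
\end{equation}

\noindent For $T\in\cP(Y\otimes X,Y\otimes X)$, the partial trace
\[(\iota\otimes \Tr_X)(T)=(1\otimes \bar{R}_X^*)(T\otimes 1)(1\otimes \bar{R}_X)\]
satisfies $\Tr_Y(S\,(\iota\otimes\Tr_X)(T))=\Tr_{Y\otimes X}((S\otimes 1)T)$ for all $S\in \cP(Y,Y)$. It follows that
\begin{equation}\label{EqPart}
(\iota\otimes \Tr_X)((1\otimes b)T)=(\iota\otimes \Tr_X)(T(1\otimes b)),\qquad b\in\cP(X,X).
\end{equation}

\subsection{Weak amenability}

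\noindent From now on $\G$ is a compact quantum group, $\cC$ is its representation category, and $d=d_{\cC}$ is the quantum dimension. We fix a set $\Irr(\G)$ of representatives of the irreducible representations, containing $\un$. For $\alpha\in \Irr(\G)$, the symbols $R_\alpha,\bar{R}_\alpha$ will always denote a fixed standard solution \emph{in $\cC$}, with $R_\un=\bar R_\un=1$.\\

\noindent Let $N_{U\alpha}^{\beta}=\dim \cC(\beta,U\otimes\alpha)$. The fusion operator of $U$ is the bounded operator on $l^2(\Irr(\G))$ given by
\[\Gamma_U\delta_\alpha=\sum_\beta N_{U\alpha}^\beta\,\delta_\beta.\]
Its adjoint is $\Gamma_{\bar U}$. For $U\neq 0$ we also have the Markov operator
\[(M_Ug)(\alpha)=\sum_\beta N_{U\alpha}^\beta\,\frac{d(\beta)}{d(U)d(\alpha)}\,g(\beta),\qquad g\in l^{\infty}(\Irr(\G)).\]
It depends only on the isomorphism class of $U$, and $M_UM_V=M_{V\otimes U}$.

\begin{Def}[\cite{HI}] The fusion algebra of $\G$ is \emph{weakly amenable} if there is a state $m$ on $l^{\infty}(\Irr(\G))$ such that $m\circ M_U=m$ for all $U\neq 0$.
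\end{Def}

\begin{Lem}\label{LemComm} If the fusion rules of $\G$ are commutative, then its fusion algebra is weakly amenable.
\end{Lem}

\begin{proof} The $M_U$ commute, so the Markov--Kakutani theorem applies to their action on the state space.
\end{proof}

\noindent The following is the only deep result that we use.

\begin{Theorem}[\cite{NY1}]\label{TheoNY} Suppose that $\Irr(\G)$ is countable and that the fusion algebra of $\G$ is weakly amenable. Then there exist a C$^*$-tensor category $\cP$ (with simple unit) and a unitary tensor functor $\Pi:\cC\rightarrow \cP$ such that
\[d_{\cP}(\Pi(U))=\|\Gamma_U\|\qquad\textrm{for all }U\in \cC.\]
\end{Theorem}

\noindent Here $\cP$ is the Poisson boundary of $\cC$ with respect to an ergodic probability measure on $\Irr(\G)$. We will not need its construction.

\section{Links between tensor functors}

\noindent In this section and the next, $\Pi:\cC\rightarrow\cP$ is an arbitrary unitary tensor functor. We identify the category of finite-dimensional Hilbert spaces with the multiples of $\un$ in $\cP$. The fibre functor $F(U)=H_U$ of $\G$ is then a second unitary tensor functor $\cC\rightarrow \cP$, and a vector of $H_U$ is a morphism $\un\rightarrow F(U)$.

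\subsection{Links and representations}

\noindent Let $\widetilde{\cP}$ be the category of formal direct sums $X=\oplus_{s\in I}X_s$ of objects of $\cP$, over arbitrary index sets. A morphism is a matrix of morphisms of $\cP$ having finitely many non-zero entries in each row and in each column. Compositions, adjoints and tensor products are given by the usual matrix formulas, in which all sums are finite.\\

\noindent For $X\in\widetilde{\cP}$, we denote by $\sH(X)$ the Hilbert space completion of
\[\widetilde{\cP}(\un,X)=\oplus_s\,\cP(\un,X_s),\qquad \langle \eta,\eta'\rangle=\eta'^*\eta.\]
By composition, isometric and unitary morphisms induce isometries and unitaries between these spaces. A morphism $1_X\otimes T\otimes 1_Y$ with $T$ in $\cP$ induces an operator of norm at most $\|T\|$. Both $\sH(H_U\otimes X)$ and $\sH(X\otimes H_U)$ are canonically isomorphic to $H_U\otimes \sH(X)$.

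\begin{Def} Let $P,Q:\cC\rightarrow\cP$ be unitary tensor functors. A \emph{$(P,Q)$-link} is an object $X$ of $\widetilde{\cP}$, together with unitaries
\[c^X_U:P(U)\otimes X\rightarrow X\otimes Q(U),\qquad U\in\cC,\]
such that $c^X_{\un}=1$ and
\begin{align}
(1\otimes Q(t))\,c^X_U&=c^X_V\,(P(t)\otimes 1)\qquad\textrm{for } t\in\cC(U,V),\label{EqNat}\\
c^X_{U\otimes V}&=(c^X_U\otimes 1)(1\otimes c^X_V).\label{EqMult}
\end{align}
\end{Def}

\noindent If $X$ is a $(P,Q)$-link and $Y$ is a $(Q,Q')$-link, then $X\otimes Y$ is a $(P,Q')$-link for
\[c_U^{X\otimes Y}=(1_X\otimes c_U^Y)(c_U^X\otimes 1_Y).\]
Indeed, \eqref{EqNat} is clear, and for \eqref{EqMult} one interchanges $c_U^X$ and $c_V^Y$, which act on disjoint tensor factors.

\begin{Lem}\label{LemRep} Let $X$ be an $(F,F)$-link. There is a unique unital $^*$-representation $\pi_X$ of $\Pol(\G)$ on $\sH(X)$ such that, for every $U$,
\[\pi_X(u_{ij})=(1_X\otimes e_i^*)\,c_U^X\,(e_j\otimes 1_X).\]
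In other words, $(\iota\otimes\pi_X)(U)$ is the unitary on $H_U\otimes \sH(X)$ induced by $c_U^X$.
\end{Lem}

\begin{proof} The coefficients of the elements of $\Irr(\G)$ form a basis of $\Pol(\G)$, so the formula for these representations defines a unital linear map. By \eqref{EqNat} the formula then holds for all $U$, and by \eqref{EqMult} the map is multiplicative. Hence $(\iota\otimes\pi_X)(U^*)$ is the inverse of the unitary $(\iota\otimes\pi_X)(U)$, which means that $\pi_X$ preserves the involution.
\end{proof}

\subsection{The regular links}

\noindent We now write down the half-braiding on $\oplus_\alpha\, \alpha\otimes\bar\alpha$ from \cite{NY2}, allowing different functors on the two legs.\\

\noindent Let $\alpha,\beta\in\Irr(\G)$. Frobenius reciprocity gives a linear bijection
\[\cC(\beta,U\otimes\alpha)\rightarrow \cC(\bar\alpha,\bar\beta\otimes U):v\mapsto v^{\sharp},\]
determined by
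\begin{equation}\label{EqFrob}
(\bar{R}_\beta^*\otimes 1_U)(1_\beta\otimes v^{\sharp})=(1_U\otimes \bar{R}_\alpha^*)(v\otimes 1_{\bar\alpha}).
\end{equation}
Since the solutions are standard, we have $\Tr_{\bar\alpha}(w^{\sharp *}v^{\sharp})=\Tr_\beta(w^*v)$ for the traces of $\cC$. Put
\[\tilde{v}=\big(d(\alpha)/d(\beta)\big)^{1/2}\,v^{\sharp}.\]
Then $\tilde{w}^*\tilde{v}$ and $w^*v$ are the same scalar. We let $\mathcal{B}(\beta,U\otimes\alpha)$ be an orthonormal basis of $\cC(\beta,U\otimes\alpha)$ for this scalar product.

\begin{Prop}\label{PropReg} Let $P,Q:\cC\rightarrow\cP$ be unitary tensor functors. The object
\[L(P,Q)=\bigoplus_{\alpha\in\Irr(\G)}P(\alpha)\otimes Q(\bar\alpha)\]
is a $(P,Q)$-link, if we let the entry of $c_U$ from the summand $\alpha$ to the summand $\beta$ be
\[\sum_{v\in\mathcal{B}(\beta,U\otimes\alpha)}P(v^*)\otimes Q(\tilde{v}):\;P(U\otimes\alpha)\otimes Q(\bar\alpha)\rightarrow P(\beta)\otimes Q(\bar\beta\otimes U).\]
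\end{Prop}

\begin{proof} Each row and each column of $c_U$ has finitely many non-zero entries. The entries do not depend on the choice of bases, since $v^*$ is antilinear and $\tilde v$ is linear in $v$. Clearly $c_\un=1$.\\

\noindent For fixed $\alpha$, the isometries $v$ decompose $U\otimes\alpha$ into irreducibles. For fixed $\beta$, the isometries $\tilde{v}$ decompose $\bar\beta\otimes U$ into irreducibles. So $c_U$ is the composition of two unitaries
\[\bigoplus_\alpha P(U\otimes\alpha)\otimes Q(\bar\alpha)\rightarrow \bigoplus_{\alpha,\beta,v}P(\beta)\otimes Q(\bar\alpha)\rightarrow\bigoplus_\beta P(\beta)\otimes Q(\bar\beta\otimes U).\]

\noindent For $t\in\cC(U,V)$ we have $((t\otimes 1)v)^{\sharp}=(1\otimes t)v^{\sharp}$. Expanding $(t\otimes 1)v$ in the basis $\mathcal{B}(\beta,V\otimes\alpha)$, with elements $w$, we get
\[\sum_v P(v^*)\otimes Q((1\otimes t)\tilde v)=\sum_w P(w^*(t\otimes 1))\otimes Q(\tilde w),\]
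which is \eqref{EqNat}.\\

\noindent Finally, as $\gamma$ runs through $\Irr(\G)$, $v$ through $\mathcal{B}(\beta,U\otimes\gamma)$ and $w$ through $\mathcal{B}(\gamma,V\otimes\alpha)$, the morphisms $z=(1_U\otimes w)v$ form an orthonormal basis of $\cC(\beta,U\otimes V\otimes\alpha)$. Using \eqref{EqFrob} twice gives $z^{\sharp}=(v^{\sharp}\otimes 1_V)w^{\sharp}$. The factors $d(\gamma)$ in the normalizations cancel, so $\tilde z=(\tilde v\otimes 1_V)\tilde w$. Computing $c_{U\otimes V}$ in this basis, we obtain \eqref{EqMult}.
\end{proof}

\noindent The next result is a form of Fell absorption.

\begin{Prop}\label{PropFell} Let $X=L(F,\Pi)$, and let $Y$ be any $(\Pi,F)$-link. Then $\pi_{X\otimes Y}$ is unitarily equivalent to the representation $x\mapsto x\otimes 1$ on $L^2(\G)\otimes \sH(Y)$. In particular it extends to $C_r(\G)$, and the extension is faithful if $\sH(Y)\neq 0$.
\end{Prop}

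\begin{proof} Write $\pi=\pi_{X\otimes Y}$. We have
\[\sH(X\otimes Y)=\bigoplus_{\beta\in \Irr(\G)} H_\beta\otimes \sH(\Pi(\bar\beta)\otimes Y),\]
and the summand with $\beta=\un$ is $\sH(Y)$. Let $\eta:\un\rightarrow Y$ be a morphism, seen as a vector of this summand, and let $u_{ij}^\beta$ be the coefficients of $\beta\in\Irr(\G)$. We may take $\mathcal{B}(\beta,\beta\otimes\un)$ to consist of $v=1_\beta$, for which $\tilde v=d(\beta)^{-1/2}R_\beta$. Therefore
\[\pi(u_{ij}^\beta)\eta=d(\beta)^{-1/2}\,e_j\otimes\Big((1\otimes 1_Y\otimes e_i^*)(1\otimes c_\beta^Y)(\Pi(R_\beta)\otimes\eta)\Big).\]
This vector lies in the summand $\beta$. Hence
\[\langle \pi(x)\eta,\eta'\rangle=h(x)\langle\eta,\eta'\rangle,\qquad x\in\Pol(\G),\;\eta,\eta'\in \sH(Y),\]
and $\Lambda(x)\otimes \eta\mapsto\pi(x)\eta$ is an isometry intertwining $x\otimes 1$ with $\pi(x)$.\\

\noindent To see that it is onto, apply the unitary $1\otimes c_{\bar\beta}^Y$ to the summand $\beta$. By \eqref{EqMult} and \eqref{EqNat},
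\[(c^Y_{\bar\beta}\otimes 1)(1\otimes c^Y_\beta)(\Pi(R_\beta)\otimes\eta)=c^Y_{\bar\beta\otimes\beta}(\Pi(R_\beta)\otimes\eta)=\eta\otimes F(R_\beta).\]
So $\pi(u_{ij}^\beta)\eta$ is sent to $d(\beta)^{-1/2}\,e_j\otimes\eta\otimes(1\otimes e_i^*)F(R_\beta)$. By the conjugate equations, the vectors $(1\otimes e_i^*)F(R_\beta)$ span $H_{\bar\beta}$. The images therefore span a dense subspace of $H_\beta\otimes\sH(Y)\otimes H_{\bar\beta}$.
\end{proof}

\section{Almost invariant vectors in the link from $\Pi$ to itself}

\noindent Put $L=L(\Pi,\Pi)$. In this section we omit the symbol $\Pi$, and regard the objects and morphisms of $\cC$ as lying in $\cP$. \emph{All traces are those of $\cP$}, while $d$ is still the quantum dimension of $\cC$.\\

\noindent The solution $(R_\alpha,\bar{R}_\alpha)$ need not be standard in $\cP$. As in \cite{NY1}, we measure the defect by a positive operator. By Section 1.1 and the polar decomposition, there is a positive invertible $a_\alpha\in\cP(\alpha,\alpha)$ such that
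\[\big((1\otimes a_\alpha^{-1/2})R_\alpha,\;(a_\alpha^{1/2}\otimes 1)\bar{R}_\alpha\big)\]
is standard in $\cP$. Computing $\Tr_\alpha(a_\alpha)$ with each of these two morphisms, we find
\begin{equation}\label{EqTra}
d(\alpha)=R_\alpha^*R_\alpha=\Tr_\alpha(a_\alpha)=\bar{R}_\alpha^*(a_\alpha^2\otimes 1)\bar{R}_\alpha.
\end{equation}
Moreover, for $T\in\cP(U\otimes\alpha,U\otimes\alpha)$ we get from \eqref{EqPart} that
\begin{equation}\label{EqTwist}
(1\otimes\bar{R}_\alpha^*)(T\otimes 1)(1\otimes \bar{R}_\alpha)=(\iota\otimes\Tr_\alpha)\big(T(1\otimes a_\alpha^{-1})\big).
\end{equation}

\begin{Def} Let $f\in l^2(\Irr(\G))$ be a finitely supported unit vector with non-negative entries. We put
\[\xi_\alpha=d(\alpha)^{-1/2}(a_\alpha\otimes 1)\bar{R}_\alpha,\qquad \xi_f=\sum_\alpha f(\alpha)\,\xi_\alpha:\un\rightarrow L,\]
and
\[\varphi^f_U=(\xi_f^*\otimes 1_U)\,c_U^L\,(1_U\otimes \xi_f)\in\cP(U,U).\]
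\end{Def}

\noindent By \eqref{EqTra}, the $\xi_\alpha$ are unit vectors. They lie in different summands of $L$, so $\xi_f$ is a unit vector as well. Note that $\xi_\alpha$ involves $a_\alpha$, and not the operator $a_\alpha^{1/2}$ which occurs in the standard solution. This is what makes all dimensions cancel in the following computation.

\begin{Prop}\label{PropPhi} For every $U\in\cC$ we have
\[0\leq \varphi_U^f\leq 1,\qquad \Tr_U(\varphi_U^f)=\langle\Gamma_Uf,f\rangle,\]
and therefore
\[\|1-\varphi_U^f\|\leq d_{\cP}(U)-\langle\Gamma_Uf,f\rangle.\]
Moreover, $\varphi_U^f=0$ for all but finitely many $U\in \Irr(\G)$.
\end{Prop}

\begin{proof} By definition,
\[\varphi_U^f=\sum_{\alpha,\beta}f(\alpha)f(\beta)\sum_{v\in\mathcal{B}(\beta,U\otimes\alpha)}\psi_v,\qquad \psi_v=(\xi_\beta^*\otimes 1_U)(v^*\otimes\tilde{v})(1_U\otimes\xi_\alpha).\]
The normalizing constants in $\xi_\beta$, $\tilde v$ and $\xi_\alpha$ have product $d(\beta)^{-1}$. Using first \eqref{EqFrob} and then \eqref{EqTwist}, we obtain
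\begin{align*}
d(\beta)\,\psi_v&=(\bar{R}_\beta^*\otimes 1_U)(1_\beta\otimes v^{\sharp})\big(a_\beta v^*(1\otimes a_\alpha)\otimes 1_{\bar\alpha}\big)(1_U\otimes\bar{R}_\alpha)\\
&=(1_U\otimes\bar{R}_\alpha^*)\big(va_\beta v^*(1\otimes a_\alpha)\otimes 1_{\bar\alpha}\big)(1_U\otimes\bar{R}_\alpha)\\
&=(\iota\otimes\Tr_\alpha)(va_\beta v^*).
\end{align*}
Hence $\psi_v$ is positive. As $v$ is an isometry, \eqref{EqTra} gives
\[\Tr_U(\psi_v)=d(\beta)^{-1}\Tr_{U\otimes\alpha}(va_\beta v^*)=d(\beta)^{-1}\Tr_\beta(a_\beta)=1.\]
So $\varphi_U^f$ is positive, with trace $\sum_{\alpha,\beta}N_{U\alpha}^\beta f(\alpha)f(\beta)=\langle\Gamma_Uf,f\rangle$. It is a contraction because $c_U^L$ is unitary and $\xi_f$ is a unit vector. The norm estimate now follows by applying \eqref{EqNorm} to $1-\varphi_U^f$.\\

\noindent Finally, if $U$ is irreducible and $\varphi_U^f\neq0$, then $U$ is contained in $\beta\otimes\bar\alpha$, as an object of $\cC$, for some $\alpha,\beta$ in the support of $f$. This leaves finitely many possibilities.
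\end{proof}

\section{Exactness of the reduced C$^*$-algebra}

\begin{Prop}\label{PropApprox} Let $\Pi:\cC\rightarrow\cP$ be a unitary tensor functor. Then $C_r(\G)$ has a faithful representation $\pi$ on a Hilbert space $\sH$ with the following property. For every finitely supported non-negative unit vector $f\in l^2(\Irr(\G))$, there is a u.c.p.\ map $T_f:C_r(\G)\rightarrow B(\sH)$ of finite rank such that
\[\|(\iota\otimes T_f)(U)-(\iota\otimes\pi)(U)\|\leq d_{\cP}(\Pi(U))-\langle\Gamma_Uf,f\rangle\qquad\textrm{for all }U\in\cC.\]
\end{Prop}

\begin{proof} Put $X=L(F,\Pi)$, $L=L(\Pi,\Pi)$ and $Y=L(\Pi,F)$, and consider the representations
\[\pi=\pi_{X\otimes Y}\;\textrm{ on }\sH=\sH(X\otimes Y),\qquad \pi'=\pi_{X\otimes L\otimes Y}\;\textrm{ on }\sH'=\sH(X\otimes L\otimes Y).\]
By Proposition \ref{PropFell}, applied to the links $Y$ and $L\otimes Y$, both extend to $C_r(\G)$. Since $Y$ contains $\un$ as a summand, $\pi$ is faithful. The morphism $W=1_X\otimes\xi_f\otimes 1_Y$ induces an isometry $\sH\rightarrow\sH'$, and we define the u.c.p.\ map
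\[T_f(x)=W^*\pi'(x)W.\]
By Lemma \ref{LemRep}, the operator $(\iota\otimes T_f)(U)$ is induced by
\[(W^*\otimes 1)\,c_U^{X\otimes L\otimes Y}\,(1\otimes W)=(1_X\otimes c_U^Y)(1_X\otimes\varphi_U^f\otimes 1_Y)(c_U^X\otimes 1_Y).\]
The operator $(\iota\otimes\pi)(U)$ is induced by the same expression with $\varphi_U^f$ replaced by $1$. The two outer factors are unitary, so the estimate follows from Proposition \ref{PropPhi}. That proposition also shows that $T_f$ vanishes on the coefficients of all but finitely many irreducible representations. Hence $T_f(\Pol(\G))$ is finite-dimensional, and by continuity it is the whole range of $T_f$.
\end{proof}

\noindent We can now prove our main result.

\begin{Theorem}\label{TheoMain} Let $\G$ be a compact quantum group. Then $C_r(\G)$ is exact in each of the following cases.
\begin{enumerate}
\item The set $\Irr(\G)$ is countable, and the fusion algebra of $\G$ is weakly amenable.
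\item The fusion rules of $\G$ are commutative.
\end{enumerate}
\end{Theorem}

\begin{proof} In the first case, we apply Proposition \ref{PropApprox} to the functor of Theorem \ref{TheoNY}. Given a finite subset of $\Irr(\G)$, let $U$ be the direct sum of its elements and their conjugates. Then $\Gamma_U$ is self-adjoint and has non-negative matrix entries, so
\[d_{\cP}(\Pi(U))=\|\Gamma_U\|=\sup_f\,\langle\Gamma_Uf,f\rangle,\]
the supremum being taken over the finitely supported non-negative unit vectors. We thus obtain a net of finite rank u.c.p.\ maps $T_k:C_r(\G)\rightarrow B(\sH)$ such that $\|T_k(x)-\pi(x)\|\rightarrow 0$ for all $x\in\Pol(\G)$, and hence for all $x\in C_r(\G)$.\\

\noindent It is well known that this implies exactness (see \cite{BO}), but we include the short argument. Let $J$ be a closed ideal in a C$^*$-algebra $B$, and let $x$ lie in the kernel of
\[C_r(\G)\otimes B\rightarrow C_r(\G)\otimes (B/J).\]
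Then $(\omega\otimes\iota)(x)\in J$ for all $\omega\in C_r(\G)^*$. As $T_k$ has finite rank, it follows that $(T_k\otimes\iota)(x)\in B(\sH)\otimes J$. The maps $T_k\otimes\iota$ are contractions and converge pointwise to $\pi\otimes\iota$, so $(\pi\otimes\iota)(x)\in B(\sH)\otimes J$. If $(y_l)$ is an approximate unit of $J$, then $(\pi\otimes \iota)(x(1\otimes y_l))$ converges in norm to $(\pi\otimes\iota)(x)$. Since $\pi\otimes\iota$ is isometric, $x(1\otimes y_l)$ converges to $x$, and so $x\in C_r(\G)\otimes J$.\\

\noindent In the second case, let $S\subseteq\Irr(\G)$ be a countable set which contains $\un$ and is closed under conjugates and under irreducible summands of tensor products. The coefficients of the elements of $S$ span the Hopf $^*$-algebra of a compact quantum group $\G_S$. Since $h$ is faithful on $C_r(\G)$ and restricts to the Haar state of $\G_S$, the closure of this span in $C_r(\G)$ is $C_r(\G_S)$. It is exact by Lemma \ref{LemComm} and the first case. These subalgebras form a directed family with dense union, so $C_r(\G)$ is exact.
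\end{proof}

\begin{Cor} Let $\G$ be as in Theorem \ref{TheoMain}. Then $C_r(\G)$ has the weak expectation property if and only if it is nuclear.
\end{Cor}

\begin{proof} A C$^*$-algebra is nuclear if and only if it is exact and has the weak expectation property \cite{BO}.
\end{proof}

\begin{Cor}\label{CorFus} Suppose that $\Irr(\G)$ is countable, and that $\G$ has the same fusion rules and the same quantum dimensions as a coamenable compact quantum group. Then $C_r(\G)$ is exact.
\end{Cor}

\begin{proof} The fusion algebra of a coamenable compact quantum group is weakly amenable (\cite{NY1}, Section 7), and this property depends only on the fusion rules and the quantum dimensions.
\end{proof}

\noindent Corollary \ref{CorFus} contains the case of a quantum group which is monoidally equivalent to a coamenable one. We end by checking that Theorem \ref{TheoMain} cannot be reduced to that case. The example is a graded twist in the sense of \cite{BNY}.

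\begin{Prop}\label{PropEx} There is a compact matrix quantum group with commutative fusion rules which is not monoidally equivalent to any coamenable compact quantum group.
\end{Prop}

\begin{proof} Let $u,u',u''$ be the fundamental representations of three copies of $O_4^+$. Choose real orthogonal $4\times4$ matrices $A,B$ with $A^2=B^2=1$ and $AB=-BA$. The Hopf $^*$-automorphisms $u\mapsto AuA$ and $u\mapsto BuB$ of $\Pol(O_4^+)$ are commuting involutions. Let $s,t$ be the group-like unitaries which implement them in the crossed product by $(\mathbb{Z}/2)^2$. We let $\Pol(\G)$ be the Hopf $^*$-subalgebra of
\[\big(\Pol(O_4^+)\rtimes(\mathbb{Z}/2)^2\big)\otimes\Pol(O_4^+)\otimes\Pol(O_4^+)\]
generated by the coefficients of $V_1=(u_{ij})$, $V_2=(su'_{ij})$ and $V_3=(tu''_{ij})$.\\

\noindent Each $V_i$ generates a copy of $\Pol(O_4^+)$. So it is self-conjugate and irreducible, it has quantum dimension $4$, and its character is semicircular with norm $2$ in $C_r(\G)$. For $i<j$, the representation $V_i\otimes V_j$ is irreducible, since its coefficients are linearly independent. Writing $\Sigma$ for the flip, we have unitary intertwiners $\sigma_{ij}:V_i\otimes V_j\rightarrow V_j\otimes V_i$ given by
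\[\sigma_{12}=\Sigma(A\otimes 1),\qquad \sigma_{13}=\Sigma(B\otimes 1),\qquad\sigma_{23}=\Sigma.\]
More generally, a tensor product of three irreducible representations, one from each copy of $O_4^+$, is irreducible for the same reason. So the fusion ring is generated by the classes of the $V_i$, and it is commutative. Since $AB=-BA$, we have
\begin{equation}\label{EqYB}
(\sigma_{23}\otimes1)(1\otimes\sigma_{13})(\sigma_{12}\otimes1)=-(1\otimes\sigma_{12})(\sigma_{13}\otimes1)(1\otimes\sigma_{23})
\end{equation}
on $V_1\otimes V_2\otimes V_3$.\\

\noindent Suppose that a coamenable $\G'$ is monoidally equivalent to $\G$, and let $V_i'$ and $\sigma'_{ij}$ correspond to $V_i$ and $\sigma_{ij}$. The character of $V_i'$ has the same moments as that of $V_i$, and so has norm $2$ in $C_r(\G')$. As the counit is bounded on $C_r(\G')$, the dimension of $V_i'$ is at most $2$. Its quantum dimension is $4$, so its dimension is exactly $2$, and its Woronowicz matrix $\rho_i$ has two distinct eigenvalues $\lambda>\lambda^{-1}$. Let $\zeta_i$ be a unit eigenvector for $\lambda$. The eigenvalue $\lambda^2$ of $\rho_i\otimes\rho_j$ is simple, and intertwiners commute with the Woronowicz matrices. Hence $\sigma'_{ij}(\zeta_i\otimes\zeta_j)=z_{ij}\,\zeta_j\otimes\zeta_i$ with $|z_{ij}|=1$. Evaluating \eqref{EqYB} for the $\sigma'_{ij}$ on $\zeta_1\otimes\zeta_2\otimes\zeta_3$ gives $z_{12}z_{13}z_{23}=-z_{12}z_{13}z_{23}$, a contradiction.
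\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}
\item The exactness of this particular example can also be seen from its construction. It only serves to show that $\Pi$ cannot always be chosen to be a fibre functor.
\item Proposition \ref{PropApprox} does not require weak amenability. It gives exactness whenever $\cC$ admits a unitary tensor functor $\Pi$ with $d_{\cP}(\Pi(U))=\|\Gamma_U\|$ for all $U$. When $\Pi=F$ has this property, Proposition \ref{PropPhi} says that the vector states of the $\xi_f$ approximate the counit, and one recovers one direction of the Kesten type criterion of \cite{Ban}.
\end{enumerate}

\end{document}
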